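\documentclass[a4paper,11pt]{article}

\usepackage{geometry}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\ZZ{\mathbb Z}
\newcommand\NN{\mathbb N}
\newcommand\FF{\mathbb F}
\newcommand\oo{$\infty$\nobreakdash}
\newcommand\FP{\mathrm{FP}}
\newcommand\Fact{\mathrm{Fact}}
\newcommand\Par{\mathrm{Par}}
\newcommand\Tor{\mathrm{Tor}}

\makeatletter
\def\ufootnote{\xdef\@thefnmark{}\@footnotetext}
\makeatother

\begin{document}

\title{Realization and finiteness\\of polygraphic resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\ufootnote{\textit{2020 Mathematics Subject Classification.} 18N30, 18N40,
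18G10, 20M50, 68Q42.}
\ufootnote{\textit{Key words and phrases.} $\infty$-category, polygraph,
folk model structure, finite derivation type, convergent presentation.}

\begin{abstract}
We show that every free resolution of modules extending a coherent
presentation of a category is realized, generator for generator, both by a
strict and by a weak $(\infty,1)$-category. We deduce that a monoid has a
polygraphic resolution of finite type if and only if it has finite derivation
type and is of type bi-$\FP_\infty$. In particular, a finite convergent
presentation yields such a resolution. The converse fails, even for a monoid
with a finite aspherical presentation and a decidable word problem.
\end{abstract}

\section*{Introduction}

In~\cite{LMW}, Lafont, M\'etayer and Worytkiewicz endow strict
\oo-categories with the folk model structure. Ara and M\'etayer~\cite{AM}
transfer it to strict $(\infty,n)$-categories, and identify the case $n=0$
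with the homotopy theory of crossed complexes. In that case the cofibrant
resolutions of a group are well understood: by the work of
Whitehead~\cite{Wh} and Wall~\cite{Wall}, they reduce above dimension~$2$ to
free resolutions of modules.

A monoid, or more generally a category, can be resolved in three ways. The
polygraphic resolutions of M\'etayer~\cite{Met} are free strict
\oo-categories. Those of Guiraud and Malbos~\cite{GM} are free strict
$(\infty,1)$-categories. One may also build the category out of cells as a
\emph{weak} $(\infty,1)$-category, which is what the description of homotopy
coherent diagrams requires.

The first two notions are meant to carry Squier's theorem~\cite{SOK} to all
dimensions. That theorem says that a monoid with a finite convergent
presentation has finite derivation type. It has been expected since the work
of Lafont and M\'etayer~\cite{Laf,LM} that such a monoid has a resolution of
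the first kind with finitely many generators in each dimension. Guiraud and
Malbos proved this for the second kind. As far as we know, the original
statement has remained open. The difficulty is that each weak inverse calls
for new cells in all higher dimensions; see~\cite{HLOR} for the case of a
single isomorphism.

Three questions arise. Do the three kinds of resolutions carry the same
information? Is their size controlled by homology? Does a finite resolution,
together with a decidable word problem, force the existence of a finite
convergent presentation?

We answer the first two questions positively and the third negatively. Strict
and weak $(\infty,1)$-resolutions exist with exactly the same numbers of
cells, and above dimension~$3$ they realize arbitrary free resolutions of
modules (Theorem~\ref{thm:real}). Strictly inverting the higher cells turns a
resolution of the first kind into one of the second
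(Theorem~\ref{thm:loc}). For $3\le m\le\infty$, each of the three kinds can
be chosen finite up to dimension $m$ if and only if the category has finite
derivation type and is of type bi-$\FP_m$ (Theorem~\ref{thm:fin}). This
proves the statement expected by Lafont and M\'etayer. We also extend the
coherent presentations of Artin monoids of~\cite{GGM} to minimal resolutions.
Lastly, we give a monoid with a decidable word problem and a finite
resolution of dimension $2$ that has no finite convergent presentation
(Theorem~\ref{thm:counter}). The corresponding question for groups is not
addressed here.

The general plan is that of Whitehead and Wall. The passage from resolutions
to homology is due to Lafont and M\'etayer, Guiraud and Malbos, and
Guetta~\cite{Gu1,Gu2}, and we rely on it; our concern is the opposite
direction. Gray and Steinberg~\cite{GS} develop a Wall theory for monoids
acting on CW-complexes. It leads to weaker conditions, since finite
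presentability and bi-$\FP_3$ do not imply finite derivation type~\cite{PO}.
The obstruction theory of weak $(\infty,1)$-categories is studied
in~\cite{DKS,HNP}. Monoids with a decidable word problem and no regular set
of normal forms appear in~\cite{Kob}, and such monoids of finite derivation
type without a finite convergent presentation in~\cite{CGM}.

Section~\ref{sec:res} sets up resolutions and their chain complexes.
Section~\ref{sec:hur} proves a Hurewicz theorem for strict \oo-categories,
which is our main tool, and Section~\ref{sec:weak} proves its weak
counterpart. The three kinds of resolutions are compared in
Section~\ref{sec:comp}. The counterexample occupies
Section~\ref{sec:squier}.

\section{Resolutions of categories}\label{sec:res}

This section fixes our terminology and recalls the known results that we
use. A general reference is~\cite{Book}. Throughout, $C$ is a small category.

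\subsection{Free $\infty$-categories}

Higher categories are strict unless we call them weak. We write $s_i$ and
$t_i$ for the source and target in dimension $i$. The composite $x\ast_iy$ is
defined when $s_ix=t_iy$, and a cell is identified with its iterated units.
An \emph{$(\infty,1)$-category} is an \oo-category in which every $k$-cell
with $k\ge2$ is invertible for $\ast_{k-1}$. The inclusion of
$(\infty,1)$-categories into \oo-categories has a left adjoint $F$. The letter
$p$ will stand for $1$ or $\infty$, an $(\infty,\infty)$-category being just
an \oo-category.

A \emph{$k$-sphere} is an ordered pair of parallel $k$-cells. An
$(\infty,p)$-category $X$ is \emph{free} if it is the union of a sequence
$X^0\subset X^1\subset\cdots$, where $X^0$ is a set and $X^{k+1}$ is obtained
from $X^k$ by freely attaching $(k+1)$-cells along $k$-spheres, in the category
of $(\infty,p)$-categories. The attached cells are the \emph{generators}, and
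$X^k$ is the $k$-category underlying $X$. The functor $F$ sends a free
\oo-category to a free $(\infty,1)$-category on the same generators.

We denote by $\tau_mX$ the $m$-category obtained from $X$ by identifying the
source and the target of every $(m+1)$-cell. We call it \emph{thin} if any two
of its parallel $m$-cells are equal.

\subsection{Resolutions}

An \emph{\oo-category over $C$} is an \oo-category $X$ with an \oo-functor
$X\to C$ that is the identity on objects. The morphism of $C$ below a cell $x$
of positive dimension is denoted by $\bar x$.

\begin{definition}
Let $m\ge2$. An \oo-category $X$ over $C$ is \emph{$m$-full} if every morphism
of $C$ lifts to a $1$-cell and if, for $1\le j<m$, every $j$-sphere $(x,y)$
with $\bar x=\bar y$ bounds a cell $x\to y$.

An \emph{$(\infty,p)$-resolution} of $C$ is a free $(\infty,p)$-category over
$C$ that is $m$-full for all $m$. A \emph{coherent presentation} of $C$ is a
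$3$-full free $(\infty,1)$-category over $C$ with no generator above
dimension~$3$. The category $C$ has \emph{finite derivation type} if it has a
coherent presentation with finitely many generators.
\end{definition}

An $(\infty,p)$-resolution is thus a cofibrant replacement of $C$ in the folk
model structure on $(\infty,p)$-categories~\cite{LMW,AM}. If $X$ is free and
$m$-full, then $X^m$ extends to a resolution: attach a cell along every
$m$-sphere, and iterate.

\begin{lemma}\label{lem:thin}
Let $X$ be a free and $m$-full $(\infty,p)$-category over $C$, with $m\ge2$.
If $p=\infty$, assume that for every generator $x\to y$ of dimension $m+1$
there is a cell $y\to x$. Then $X$ is $(m+1)$-full if and only if $\tau_mX$ is
thin.
\end{lemma}

\begin{proof}
The $(m+1)$-cells admitting a cell in the opposite direction include the units
and are stable under all compositions. So every $(m+1)$-cell admits one. The
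existence of a cell $x\to y$ is therefore an equivalence relation on
$m$-cells, and it is the one defining $\tau_mX$.
\end{proof}

\subsection{Modules and derivations}

A \emph{$C$-module} $M$ is a natural system in the sense of~\cite{BW}. It
consists of abelian groups $M(u)$, one for each morphism $u$ of $C$, and of
homomorphisms $M(u)\to M(aub)$, $g\mapsto agb$, functorial in $(a,b)$.
Elements of $M(u)$ are said to \emph{lie over} $u$. The free module on a
generator $e$ over $u$ has as a basis over $v$ the symbols $aeb$ with $aub=v$.
The constant module is denoted by $\ZZ$.

\begin{definition}
Let $X$ be an \oo-category over $C$ and let $k\ge1$. A \emph{$k$-derivation}
of $X$ in $M$ assigns to each $k$-cell $x$ an element $d(x)\in M(\bar x)$, in
such a way that
\[
d(x\ast_0y)=d(x)\bar y+\bar x\,d(y),\qquad
d(x\ast_iy)=d(x)+d(y)\quad(0<i<k).
\]
We denote by $x\mapsto[x]\in L_k(X)$ the universal $k$-derivation.
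\end{definition}

Derivations vanish on units. Let $L_0(X)$ be the free module with one
generator $[z]$ over $1_z$ for each object $z$. Put
\[
\partial[x]=[z']\bar x-\bar x[z]\quad\text{for a $1$-cell } x\colon z\to z',
\qquad
\partial[x]=[z']-[z]\quad\text{for a higher cell } x\colon z\to z'.
\]
The right-hand sides are derivations. We obtain a complex $L(X)$ of
$C$-modules, augmented over $\ZZ$ by $[z]\mapsto1$. Its homology is denoted by
$H_*(LX)$.

\begin{lemma}\label{lem:free}
If $X$ is a free $(\infty,p)$-category over $C$, then $L_k(X)$ is free on the
generators of dimension $k$. For every $X$ over $C$, the map $L(X)\to L(FX)$
is an isomorphism.
\end{lemma}

\begin{proof}
Let $k\ge1$ and let $M$ be a module. Define $K$ to agree with $C$ below
dimension $k$. Its $k$-cells are the pairs $(u,g)$ with $g\in M(u)$, composed
by
\[
(u,g)\ast_0(v,h)=(uv,gv+uh),\qquad (u,g)\ast_i(u,h)=(u,g+h)\quad(0<i<k).
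\]
It has exactly one $(k+1)$-cell $(u,g)\to(u,h)$ for all $u$, $g$, $h$, and
only units above. Then $K$ is an $(\infty,1)$-category over $C$, and the
$k$-derivations of $X$ in $M$ are the \oo-functors $X\to K$ over $C$. This
proves the second assertion. When such a functor is built on a free $X$, the
image of a generator $e$ is an arbitrary element of $M(\bar e)$ if $e$ has
dimension $k$. In every other dimension there is exactly one choice. This
proves the first assertion.
\end{proof}

\subsection{Exactness}

For a morphism $u$ of $C$, let $\Fact(u)$ be the category of factorizations
$u=ab$. Its morphisms above a morphism $v$ of $C$ are the factorizations
$u=avb$. It has an initial and a terminal object.

\begin{proposition}[Guiraud--Malbos, Lafont--M\'etayer, Guetta]
\label{prop:exact}
If $X$ is an $(\infty,p)$-resolution of $C$, then $L(X)$ is a free resolution
of $\ZZ$.
\end{proposition}

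\begin{proof}
For $p=1$, this is the exactness of the Reidemeister--Fox--Squier complex of a
polygraphic resolution, proved in~\cite[Section~5]{GM}.

Let $p=\infty$. For an \oo-category $X'$, let $\lambda(X')$ be the chain
complex generated by its cells, subject to $[x\ast_iy]=[x]+[y]$. We use two
theorems of Guetta.
\begin{itemize}
\item If $X'\to X$ is a discrete Conduch\'e \oo-functor, meaning that
factorizations and units lift uniquely, and if $X$ is free, then $X'$ is
free~\cite{Gu1}.
\item If $X'$ is free and $X'\to D$ is a trivial fibration onto a category,
then $\lambda(X')$ computes the homology of the nerve of $D$~\cite{Gu2}.
\end{itemize}
Take $X'=X\times_C\Fact(u)$. The functor $\Fact(u)\to C$ is discrete
Conduch\'e, and so is its pullback $X'\to X$. The projection $X'\to\Fact(u)$
is a trivial fibration. Hence $\lambda(X')$ has the homology of a point. The
cells of $X'$ are the triples $(a,x,b)$ with $a\bar xb=u$. Comparing
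presentations, we see that $(a,x,b)\mapsto a[x]b$ identifies $\lambda(X')$
with $L(X)(u)$.
\end{proof}

\section{The Hurewicz theorem}\label{sec:hur}

In this section, we show that the obstruction to filling the spheres of a
partial resolution is a homology module. Fix $m\ge3$.

\subsection{The homotopy module}

Let $Y$ be an $m$-full $m$-category over $C$ whose $m$-cells are invertible
for $\ast_{m-1}$. Its lower cells need not be invertible. We write $\Par(y)$
for the set of $m$-cells parallel to an $m$-cell $y$.

The next lemma is a special case of the division lemma of~\cite{LMW}. We
include the short proof.

\begin{lemma}\label{lem:div}
Let $1\le i<m$ and let $a$ be an $(i+1)$-cell. Whenever they are defined, the
maps $a\ast_i-\colon\Par(y)\to\Par(a\ast_iy)$ and
$-\ast_ia\colon\Par(y)\to\Par(y\ast_ia)$ are bijections.
\end{lemma}

\begin{proof}
We use descending induction on $i$, the case $i=m-1$ being our hypothesis. Let
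$i<m-1$. By symmetry it suffices to treat the first map. By fullness, choose
an $(i+1)$-cell $a'$ in the direction opposite to $a$, and an $(i+2)$-cell
$\alpha$ from $a'\ast_ia$ to the unit. The exchange law gives
\[
(\alpha\ast_it_{i+1}y)\ast_{i+1}(a'\ast_ia\ast_iy)
=\alpha\ast_iy=y\ast_{i+1}(\alpha\ast_is_{i+1}y).
\]
The $(i+2)$-cells $\alpha\ast_it_{i+1}y$ and $\alpha\ast_is_{i+1}y$ do not
change when $y$ runs through its parallel class. By induction,
$a'\ast_ia\ast_i-$ is therefore bijective on $\Par(y)$. So $a\ast_i-$ is
injective, and $a'\ast_i-$ maps $\Par(a\ast_iy)$ onto its target. As $a$ and
$y$ were arbitrary, $a'\ast_i-$ is also injective. Both maps are thus
bijective.
\end{proof}

\begin{proposition}\label{prop:pi}
There is a $C$-module $\pi(Y)$ such that $\pi(Y)(\bar y)$ acts simply
transitively on $\Par(y)$ for each $m$-cell $y$, and such that
\begin{align}
(y+g)\ast_i(y'+g')&=(y\ast_iy')+(g+g')\qquad(0<i<m),\label{eq:i}\\
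(y+g)\ast_0(y'+g')&=(y\ast_0y')+(g\bar y'+\bar yg').\label{eq:0}
\end{align}
\end{proposition}

\begin{proof}
For a $1$-cell $f$, put $G(f)=\Par(1_f)$. Since $m\ge3$, the Eckmann--Hilton
argument shows that $\ast_1,\dots,\ast_{m-1}$ agree on $G(f)$ and make it an
abelian group.

Let $y$ be an $m$-cell. Put $y_j=s_jy$ for $j<m$, and $y_m=y$. For
$g\in G(y_1)$ and $1\le j<m$ we have
\[
y_{j+1}\ast_1g=y_{j+1}\ast_j(y_j\ast_1g).
\]
By Lemma~\ref{lem:div}, $g\mapsto y\ast_1g$ is therefore a bijection
$G(s_1y)\to\Par(y)$. Likewise $g\mapsto g\ast_1y$ is a bijection
$G(t_1y)\to\Par(y)$. The equation
\[
y\ast_1g=\theta_y(g)\ast_1y
\]
thus defines a group isomorphism $\theta_y\colon G(s_1y)\to G(t_1y)$, and
$\theta_{y\ast_1y'}=\theta_y\theta_{y'}$. For $i\ge2$, the exchange law gives
\begin{equation}\label{eq:exch}
(y\ast_iy')\ast_1g=(y\ast_1g)\ast_iy'=y\ast_i(y'\ast_1g),
\end{equation}
and similarly with $g$ on the left. Hence
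$\theta_{y\ast_iy'}=\theta_y=\theta_{y'}$. Composing $y$ with units, we get
$\theta_y=\theta_{s_2y}=\theta_{t_2y}$. As $Y$ is $3$-full, $\theta_y$ depends
only on $s_1y$ and $t_1y$. As $Y$ is $2$-full, the maps $\theta$ identify all
the groups $G(f)$ with $\bar f=u$ coherently. Let $\pi(Y)(u)$ be the resulting
group, and put $y+g=y\ast_1g$. Formula~\eqref{eq:i} follows from the
definition of $\theta$ if $i=1$, and from~\eqref{eq:exch} if $i\ge2$.

Now let $y\ast_0y'$ be defined and let $g\in G(s_1y)$. Then
\[
(y\ast_0y')\ast_1(g\ast_0s_1y')=(y\ast_1g)\ast_0y'
=(\theta_y(g)\ast_0t_1y')\ast_1(y\ast_0y').
\]
So the homomorphisms $-\ast_0f'\colon G(f)\to G(f\ast_0f')$ are compatible
with our identifications, in both $f$ and $f'$. The same holds on the other
side. These maps make $\pi(Y)$ a $C$-module. Formula~\eqref{eq:0} is the
identity
\[
(y\ast_1g)\ast_0(y'\ast_1g')
=(y\ast_0y')\ast_1(g\ast_0s_1y')\ast_1(s_1y\ast_0g'). \qedhere
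\]
\end{proof}

\subsection{The Hurewicz map}

For $g\in G(f)$ put $h(g)=[g]$. We have $[y\ast_1g]=[y]+[g]$, and therefore
$[\theta_y(g)]=[g]$. So $h$ is a morphism of modules $\pi(Y)\to L_m(Y)$, and
\[
[y+g]=[y]+h(g).
\]

\begin{theorem}\label{thm:hur}
Assume in addition that $Y$ is an $(\infty,p)$-category whose underlying
$(m-1)$-category is a free $(\infty,p)$-category. Then $h$ is an isomorphism
from $\pi(Y)$ onto the kernel of $\partial\colon L_m(Y)\to L_{m-1}(Y)$.
\end{theorem}

\begin{proof}
Extend the underlying $(m-1)$-category of $Y$ to an $(\infty,p)$-resolution
$Z$. Since $Y$ is $m$-full, the identity of $Z^{m-1}$ extends to an
\oo-functor $\varphi\colon Z^m\to Y$.

For an $(m+1)$-cell $c\colon z\to z'$ of $Z$, define $o(c)\in\pi(Y)(\bar c)$
by
\[
\varphi(z')=\varphi(z)+o(c).
\]
This is additive for $\ast_m$. By~\eqref{eq:i} and~\eqref{eq:0} it is then an
$(m+1)$-derivation, so it induces $o\colon L_{m+1}(Z)\to\pi(Y)$. Parallel
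cells have the same image under $o$, whence $o\partial=0$. By
Proposition~\ref{prop:exact}, $o$ vanishes on the kernel of
$\partial\colon L_{m+1}(Z)\to L_m(Z)$.

Let $Q$ be the quotient of $L_m(Z)\oplus\pi(Y)$ by the relations
$\partial\xi=o(\xi)$, for $\xi\in L_{m+1}(Z)$. What we have just shown means
that $\pi(Y)\to Q$ is injective. By exactness of $L(Z)$ in degree $m$, its
image is the kernel of the map $Q\to L_{m-1}(Z)=L_{m-1}(Y)$ induced
by~$\partial$. It remains to identify $Q$ with $L_m(Y)$.

Let $y$ be an $m$-cell of $Y$. Choose an $m$-cell $z$ of $Z$ with the same
source and target, write $y=\varphi(z)+g$, and put
\[
d(y)=[z]+g\in Q.
\]
If $z'$ is another choice, there is a cell $c\colon z\to z'$. Then $g$ is
replaced by $g-o(c)$, and $[z]$ by $[z]+\partial[c]=[z]+o(c)$. So $d$ is well
defined. By~\eqref{eq:i} and~\eqref{eq:0} it is an $m$-derivation, and it
induces a map $L_m(Y)\to Q$. In the other direction, the rules
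$[z]\mapsto[\varphi(z)]$ and $g\mapsto h(g)$ respect the relations defining
$Q$. The two maps are inverse to each other on generators, and they commute
with $\partial$.
\end{proof}

\begin{corollary}\label{cor:hur}
Let $X$ be a free and $m$-full $(\infty,p)$-category over $C$. Assume that the
$m$-cells of $\tau_mX$ are invertible, which is automatic if $p=1$.
\begin{enumerate}[(i)]
\item Every class in $H_m(LX)(u)$ is represented by $[y]-[x]$, for some
$m$-sphere $(x,y)$ of $X$ over $u$.
\item We have $H_m(LX)=0$ if and only if $\tau_mX$ is thin.
\end{enumerate}
In particular, if $p=1$, then $X$ is $(m+1)$-full if and only if $H_m(LX)=0$.
\end{corollary}

\begin{proof}
Put $Y=\tau_mX$. An $m$-derivation of $Y$ is an $m$-derivation of $X$ taking
the same value on the source and target of each $(m+1)$-cell. Hence $L_m(Y)$
is the cokernel of $\partial\colon L_{m+1}(X)\to L_m(X)$, and
Theorem~\ref{thm:hur} gives $\pi(Y)\cong H_m(LX)$. Assertions (i) and (ii) now
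follow from Proposition~\ref{prop:pi}, and the last one from
Lemma~\ref{lem:thin}.
\end{proof}

\section{Weak $(\infty,1)$-categories}\label{sec:weak}

We now turn to the weak setting, with categories enriched in compactly
generated spaces as our model. The arguments of this section are classical in
spirit; compare~\cite{DKS,HNP}.

\subsection{Cell decompositions}

A \emph{CW-category} is the union $X$ of a sequence of topological categories
$X^1\subset X^2\subset\cdots$ of the following form. The category $X^1$ is
free on a graph, whose vertices and edges are the $0$-cells and $1$-cells of
$X$. For $k\ge2$, the category $X^k$ is obtained by freely adjoining discs
$D^{k-1}$ of morphisms, called \emph{$k$-cells}, along cellular maps
$S^{k-2}\to X^{k-1}(z,z')$. The spaces of morphisms of $X$ are then
CW-complexes. Their cells are the composable words in the cells of $X$ of
positive dimension, a $k$-cell contributing $k-1$ to the dimension of a word.

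Suppose that $X$ is \emph{over $C$}, that is, equipped with a functor to $C$
that is the identity on objects. We write $X_u$ for the space of morphisms
above $u$.

\begin{definition}
A \emph{cell decomposition} of $C$ is a CW-category $X$ over $C$ such that
every $X_u$ is contractible.
\end{definition}

The $2$-skeleta of the morphism spaces of $X^2$ form the usual Squier complex.
Its vertices are the words in the $1$-cells, its edges are the rewriting
steps, and its squares express the exchange law. Its fundamental groupoid,
based at the vertices, is the free $(2,1)$-category on the cells of $X^2$. A
$2$-sphere $(x,y)$ of that $(2,1)$-category defines the edge loop $x^{-1}y$,
and every loop is homotopic to one of this form.

Let $P$ be a free $(\infty,1)$-category over $C$ with no generator above
dimension~$3$. We say that $X$ \emph{extends} $P$ if the cells of $X^3$ are
the generators of $P$, the $3$-cells being attached along loops homotopic to
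those defined by their boundaries in $P$. Every $X$ extends some $P$, and
every $P$ arises from some $X$. By the van Kampen theorem, $P$ is a coherent
presentation if and only if every $X_u$ is nonempty and simply connected.

\subsection{The weak Hurewicz theorem}

Let $A$ be the dg-category of cellular chains of a CW-category $X$ over $C$.
As a graded category, it is freely generated by a graded linear graph $V$, in
which a $k$-cell has degree $k-1$. It is also graded by the morphisms of $C$.

Let $L_k(X)$ be the free $C$-module on the $k$-cells of $X$. We define
$[-]\colon A_{k-1}\to L_k(X)$ as follows. For $k=1$, it is the $1$-derivation
extending $e\mapsto[e]$. For $k\ge2$, it sends a word $aeb$ whose only letter
of positive degree is $e$ to $\bar a[e]\bar b$, and it sends all other words
to $0$. Define $\partial$ on $1$-cells as before, and put $\partial[e]=[de]$
for the higher cells. If $X$ extends $P$, then $L(X)$ and $L(P)$ agree in
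degrees $\le3$.

\begin{proposition}\label{prop:weak}
Let $m\ge3$, and assume that every $X_u$ is $(m-2)$-connected. Then $L(X)$ is
a complex, the augmented complex $L(X)\to\ZZ$ is exact in degrees $<m$, and
$z\mapsto[z]$ induces isomorphisms
\[
\pi_{m-1}(X_u)\cong H_{m-1}(A(u))\cong H_m(LX)(u).
\]
\end{proposition}

\begin{proof}
Unadorned tensor products are taken over the objects. Since $A$ is free, there
is an exact sequence of dg-bimodules
\[
0\to\Omega\to A\otimes A\to A\to0,\qquad \Omega\cong A\otimes V\otimes A.
\]
Here $\Omega$ is free, as a graded bimodule, on the images of the cells under
the derivation $\delta a=a\otimes1-1\otimes a$. The sequence splits as a
sequence of graded right modules, so it remains exact after applying
$-\otimes_A\ZZ C$. Let $N$ be the cone of
\[
\Omega\otimes_A\ZZ C\to A\otimes\ZZ C.
\]
It is a semi-free left $A$-module in nonnegative degrees, quasi-isomorphic to
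$\ZZ C$. The image of $\delta z$ in $\ZZ C\otimes V\otimes\ZZ C$ is $[z]$.
Hence $\ZZ C\otimes_AN$ is $L(X)$, up to the sign of the differential.

Let $J$ be the kernel of the surjection $A\to\ZZ C$. We get an exact sequence
\[
0\to J\otimes_AN\to N\to L(X)\to0 .
\]
By hypothesis $H_0(A)=\ZZ C$, the homology of $J$ vanishes below degree $m-1$,
and $H_{m-1}(J)=H_{m-1}(A)$. Since $N$ is semi-free, the homology of
$J\otimes_AN$ also vanishes below degree $m-1$, and
\[
H_{m-1}(J\otimes_AN)=H_{m-1}(J)\otimes_{H_0(A)}H_0(N)=H_{m-1}(A).
\]
The long exact sequence gives the asserted exactness, together with an
isomorphism $H_m(LX)\to H_{m-1}(A)$. If $z\in A_{m-1}$ is a cycle, then
$\delta z$ defines a lift of $[z]$ to $N_m$, with boundary $z\otimes1$. So
this isomorphism sends $[z]$ to $\pm z$. All these maps respect the grading by
the morphisms of $C$. The classical Hurewicz theorem concludes the proof.
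\end{proof}

\section{Comparison}\label{sec:comp}

We can now compare the three kinds of resolutions with one another and with
resolutions of modules.

\subsection{Realization}

\begin{theorem}\label{thm:real}
Let $P$ be a coherent presentation of $C$. Let $E$ be a complex of free
$C$-modules with chosen bases, equal to $L(P)$ in degrees $\le3$. The
following conditions are equivalent:
\begin{enumerate}
\item $E$ is a resolution of $\ZZ$;
\item there is an $(\infty,1)$-resolution $X$ of $C$ with $X^3=P$ and
$L(X)=E$;
\item there is a cell decomposition $X$ of $C$ extending $P$ with $L(X)=E$.
\end{enumerate}
In 2 and 3, the generators or cells of $X$ correspond to the chosen bases.
\end{theorem}

\begin{proof}
Propositions~\ref{prop:exact} and~\ref{prop:weak} show that each of 2 and 3
implies 1.

$1\Rightarrow2$) Put $X^3=P$. Suppose that $X^m$ has been built, that it is
$m$-full, and that $L(X^m)=E_{\le m}$. Let $e$ be a basis element of $E_{m+1}$
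over $u$. By Corollary~\ref{cor:hur}, the cycle $\partial e$ equals $[y]-[x]$
for some $m$-sphere $(x,y)$ over $u$. Attach a generator $x\to y$ for each
$e$, and call the result $X^{m+1}$. Then $L(X^{m+1})=E_{\le m+1}$ has no
homology in degree $m$. By the same corollary, $X^{m+1}$ is $(m+1)$-full.

$1\Rightarrow3$) Start from a CW-category $X^3$ extending $P$. Suppose that
the spaces $X^m_u$ are $(m-2)$-connected and that $L(X^m)=E_{\le m}$. By
Proposition~\ref{prop:weak}, each cycle $\partial e$ as above comes from a
cellular map $S^{m-1}\to X^m_u$. Attach a cell along it. The new spaces are
still $(m-2)$-connected, and $L(X^{m+1})=E_{\le m+1}$. By the same
proposition, they are $(m-1)$-connected. In the union, all the spaces $X_u$
are contractible.
\end{proof}

The part of dimension $\le3$ of a resolution or of a cell decomposition gives
a coherent presentation. Hence:

\begin{corollary}\label{cor:cells}
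Let $(c_k)_{k\ge0}$ be a sequence of cardinals. A category has an
$(\infty,1)$-resolution with $c_k$ generators in each dimension $k$ if and
only if it has a cell decomposition with $c_k$ cells in each dimension $k$.
\end{corollary}

\begin{remark}
This does not extend to $2$-categories. The free $2$-category on one
endomorphism of a unit $1$-cell has two generators, whereas its classifying
space is a $K(\ZZ,2)$; see~\cite{Gu2}.
\end{remark}

\subsection{Strict and weak inverses}

\begin{theorem}\label{thm:loc}
If $X$ is an $(\infty,\infty)$-resolution of $C$, then $FX$ is an
$(\infty,1)$-resolution of $C$.
\end{theorem}

\begin{proof}
The $(\infty,1)$-category $FX$ is free. It has the same $1$-cells as $X$, so
it is $2$-full. Since $X$ is $3$-full, $\tau_2X$ is thin and its $2$-cells are
invertible. Therefore $\tau_2FX=\tau_2X$, and $FX$ is $3$-full by
Lemma~\ref{lem:thin}. The complex $L(FX)=L(X)$ is a resolution, by
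Lemma~\ref{lem:free} and Proposition~\ref{prop:exact}. By
Corollary~\ref{cor:hur} and induction, $FX$ is $m$-full for all $m$.
\end{proof}

Thus the derived counit of the Quillen adjunction of~\cite{AM} is invertible
at every ordinary category $C$. In particular, the morphisms from $C$ to an
$(\infty,1)$-category are the same in the two homotopy categories.

\subsection{Finiteness}

Assume that $C$ has finitely many objects, so that $\ZZ C$ may be viewed as a
unital ring. We say that $C$ is \emph{of type bi-$\FP_m$} if the bimodule
$\ZZ C$ has a projective resolution that is finitely generated in degrees
$\le m$.

The functor $M\mapsto\bigoplus_uM(u)$ from $C$-modules to bimodules is exact.
It sends $\ZZ$ to $\ZZ C$, and free modules to projective bimodules. It
preserves finite generation, and also reflects it, as one sees by taking the
homogeneous components of generators. The generalized Schanuel
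lemma~\cite[VIII.4]{Bro} therefore gives the following.

\begin{lemma}\label{lem:schanuel}
Let $C$ be of type bi-$\FP_m$ and let $k<m$. If
$E_k\to\dots\to E_0\to\ZZ\to0$ is an exact sequence with the $E_j$ finitely
generated and free, then the kernel of $E_k\to E_{k-1}$ is finitely generated.
\end{lemma}

\begin{theorem}\label{thm:fin}
Let $C$ be a category with finitely many objects, and let $3\le m\le\infty$.
The following conditions are equivalent:
\begin{enumerate}
\item $C$ has an $(\infty,\infty)$-resolution with finitely many generators in
each dimension $\le m$;
\item $C$ has an $(\infty,1)$-resolution with finitely many generators in each
dimension $\le m$;
\item $C$ has a cell decomposition with finitely many cells in each dimension
$\le m$;
\item $C$ has finite derivation type and is of type bi-$\FP_m$.
\end{enumerate}
\end{theorem}

\begin{proof}
$1\Rightarrow2$) This is Theorem~\ref{thm:loc}.

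$2\Leftrightarrow3$) This is Corollary~\ref{cor:cells}.

$2\Rightarrow4$) This follows from Proposition~\ref{prop:exact}.

$4\Rightarrow1$) We build free \oo-categories $X^k$ over $C$, for
$3\le k\le m$, that are $k$-full and have finitely many generators. By
\emph{doubly filling} a sphere $(x,y)$, we mean attaching two generators
$x\to y$ and $y\to x$. All the generators of dimension $\ge3$ will be attached
in this way, so that Lemma~\ref{lem:thin} applies.

Let $P$ be a finite coherent presentation. Let $X^2$ have the same generators
as $P$ in dimension $\le1$, and two opposite generators $\alpha$ and $\alpha'$
for each generator $\alpha$ of $P$ of dimension $2$. Then $P^2$ is the
quotient of $X^2$ by the relations $\alpha'\ast_1\alpha=1$ and
$\alpha\ast_1\alpha'=1$. Define $X^3$ by doubly filling the spheres given by
these relations, as well as one lift of the boundary of each generator of $P$
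of dimension $3$. Then $\tau_2X^3=\tau_2P$ is thin, so $X^3$ is $3$-full.

Suppose that $X^k$ has been built, with $3\le k<m$. For each generator
$a\colon x\to y$ of dimension $k$, choose a $k$-cell $a'\colon y\to x$. Doubly
fill the spheres $(a'\ast_{k-1}a,1_x)$ and $(a\ast_{k-1}a',1_y)$, and call the
result $X'$. The invertible $k$-cells of $\tau_kX'$ include the generators and
the units, and are stable under all compositions. So Corollary~\ref{cor:hur}
applies to $X'$.

Since $X^k$ extends to a resolution, $L(X^k)\to\ZZ$ is exact in degrees $<k$.
By Lemma~\ref{lem:schanuel}, $H_k(LX^k)$ is finitely generated, and so is its
quotient $H_k(LX')$. By Corollary~\ref{cor:hur}(i), the latter is generated by
the classes $[y]-[x]$ of finitely many spheres. Define $X^{k+1}$ by doubly
filling them. Then $H_k(LX^{k+1})=0$. By Corollary~\ref{cor:hur}(ii),
$\tau_kX^{k+1}$ is thin, so $X^{k+1}$ is $(k+1)$-full.

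If $m=\infty$, take the union of the $X^k$. Otherwise, extend $X^m$ to a
resolution in any way.
\end{proof}

\begin{corollary}
A monoid or a category with a finite convergent presentation has a resolution
by a free strict \oo-category with finitely many generators in each dimension.
\end{corollary}

\begin{proof}
Condition 2 holds for $m=\infty$ by~\cite[Section~4]{GM}.
\end{proof}

\begin{remark}
The theorem also applies when no convergent presentation is available. For a
group $G$, natural systems are equivalent to $\ZZ G$-modules, and finite
derivation type amounts to finite presentability and $\FP_3$~\cite{CO}. So the
four conditions hold exactly when $G$ is of type $\mathrm F_m$.
\end{remark}

\subsection{Small resolutions}

We give two further applications of Theorem~\ref{thm:real}. By
Corollary~\ref{cor:cells}, both hold for cell decompositions as well.

\begin{proposition}
Assume that the $C$-module $\ZZ$ has finite projective dimension $d$. Then $C$
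has an $(\infty,1)$-resolution with no generator above dimension $\max(d,4)$.
If $d\ge4$, this is optimal.
\end{proposition}

\begin{proof}
Put $m=\max(d,4)$ and take any $(\infty,1)$-resolution $X$. The kernel $K$ of
$\partial\colon L_{m-1}(X)\to L_{m-2}(X)$ is projective. By the Eilenberg
swindle, there is a free module $K'$ such that $K\oplus K'$ is free. For each
basis element of $K'$, attach to $X^{m-1}$ a generator of dimension $m-1$
whose source and target are the same unit. The result is still $(m-1)$-full,
and the new kernel is $K\oplus K'$. Put this module in degree $m$ and apply
Theorem~\ref{thm:real}. Optimality follows from Proposition~\ref{prop:exact}.
\end{proof}

Let $B$ be the Artin monoid of a Coxeter system $(W,S)$. A finite subset
$I\subset S$ is \emph{spherical} if it generates a finite subgroup of $W$. We
recall from~\cite{BS} that $B$ is cancellative and graded by length, and that
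the left divisors of any element form a lattice. A subset $I\subset S$ has a
common right multiple if and only if it is spherical. It then has a least one,
$\Delta_I$, whose left divisors in $S$ are the elements of $I$. Gaussent,
Guiraud and Malbos~\cite{GGM} construct a coherent presentation of $B$ with
one generator of dimension $k\le3$ over $\Delta_I$ for each spherical subset
$I$ with $k$ elements. The homology computation below is the two-sided form of
a classical one; see~\cite{Sq}.

\begin{proposition}
This presentation extends to an $(\infty,1)$-resolution of $B$ having, for
every $k$, one generator of dimension $k$ for each spherical subset with $k$
elements. No resolution has fewer generators in any dimension.
\end{proposition}

\begin{proof}
For a module $M$, let $T_uM$ be the quotient of $M(u)$ by the subgroups
$aM(v)b$ with $avb=u$ and $(a,b)\ne(1,1)$. This functor is right exact. It
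sends a free module to the free abelian group on its generators over $u$. Let
$\Tor_k(u)$ be its $k$-th derived functor, evaluated at $\ZZ$.

The normalized chains of the nerves of the categories $\Fact(u)$ form a free
resolution of $\ZZ$. Using it, we find for $u\ne1$ that $\Tor_k(u)$ is the
reduced homology in degree $k-2$ of the poset of proper nontrivial left
divisors of $u$. By the crosscut theorem~\cite[Section~10]{Bj}, this poset is
homotopy equivalent to the complex of those sets of left divisors of $u$ in
$S$ whose least common multiple is not $u$. This complex is the boundary of
the simplex on $I$ if $u=\Delta_I$, and a full simplex otherwise. So
$\Tor_k(u)=\ZZ$ if $u=\Delta_I$ with $|I|=k$, and $\Tor_k(u)=0$ otherwise. The
same holds for $u=1=\Delta_\emptyset$. This gives the lower bound.

Suppose that $m\ge3$ and that a partial resolution $E_{\le m}$ with the
required generators extends the complex of the presentation. Let $K$ be the
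kernel of $E_m\to E_{m-1}$. There is an exact sequence
\[
0\to\Tor_{m+1}(u)\to T_uK\to T_uE_m,
\]
and $\Tor_m(u)$ is a subgroup of the cokernel of its last map. Either
$T_uE_m=0$, or $T_uE_m$ and $\Tor_m(u)$ are both infinite cyclic. In both
cases the last map is zero, so $T_uK=\Tor_{m+1}(u)$. Lift a generator of
$T_{\Delta_I}K$ to $K(\Delta_I)$ for each spherical $I$ with $m+1$ elements.
By induction on length, these lifts generate $K$. This defines $E_{m+1}$. We
conclude by Theorem~\ref{thm:real}.
\end{proof}

\section{The converse of Squier's theorem}\label{sec:squier}

A monoid with a finite convergent presentation has a decidable word problem
and satisfies all the conditions of Theorem~\ref{thm:fin}. In this last
section, we show that these properties together are not sufficient.

\subsection{The monoid}

Let $H$ be the monoid with the eleven generators $\ell$, $r$, $t$ and $a_e$,
$b_e$, $p_e$, $q_e$ for $e\in\FF_2$, and with the twelve relations given by
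the rules
\[
p_ea_x\to b_{e+x}p_x,\qquad p_er\to q_0r,\qquad
b_xq_e\to q_{e+x}a_x,\qquad \ell q_e\to t\ell p_e
\qquad(e,x\in\FF_2).
\]
We call the letters $p_e$ and $q_e$ \emph{heads}, of types $p$ and $q$. A
left-hand side starts with $p$, $b$ or $\ell$ and ends with $a$, $r$ or $q$.
So distinct redexes in a word are disjoint. Each redex contains exactly one
head.

The \emph{core} of a word is obtained by deleting each maximal run of letters
$t$ that is followed by $\ell$. This neither creates nor destroys redexes. On
cores, the rules preserve length, the positions of the letters $\ell$, $r$,
$t$, and the order of the heads. The only further effect of a rewriting step
is that the last rule lengthens by one the run in front of its letter $\ell$.

\begin{lemma}\label{lem:asph}
The free $(\infty,1)$-category on these generators and rules, with no
generator above dimension $2$, is a resolution of $H$.
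\end{lemma}

\begin{proof}
We must show that parallel $2$-cells are equal. Two distinct steps starting
from the same word commute by the exchange law. Hence every $2$-cell has the
form $g^{-1}f$, where $f$ and $g$ are rewriting paths. It is therefore enough
to show that two rewriting paths $f,g\colon w\to w'$ define the same $2$-cell.

Let $f_i$ and $g_i$ be the numbers of steps made by the $i$-th head. The
\emph{state} of a head is its type together with its position in the core. A
head of type $p$ turns if it is followed by $r$, and otherwise can only move
one place to the right. A head of type $q$ turns if it is preceded by $\ell$,
and otherwise can only move one place to the left. So the successive states of
the $i$-th head form an initial segment of a sequence that depends only
on~$w$.

Suppose that $f_i<g_i$. Along $g$, the head is in the same state after $f_i$
and after $g_i$ of its steps. In between, it must use the last rule. So it
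uses that rule more often along $g$ than along $f$. It can do so only at the
nearest letter $\ell$ on its left, and no other head can reach that letter.
The number of uses is thus the growth of the corresponding run between $w$ and
$w'$, which is the same for $f$ and $g$. This is a contradiction. By symmetry,
$f_i=g_i$ for all $i$.

We now argue by induction on the length of $f$. Let the first step of $f$ be
made by the $i$-th head. Its redex persists along $g$ until that head makes
its first step, and it is disjoint from the redexes used before. By the
exchange law, we may move this step to the beginning of $g$. The induction
hypothesis applies to the remaining paths.
\end{proof}

\begin{lemma}\label{lem:dec}
The word problem of $H$ is decidable.
\end{lemma}

\begin{proof}
By the first paragraph of the previous proof, two words are equal in $H$ if
and only if they have a common descendant. A word is determined by its core
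and by the vector of the lengths of its deleted runs. Rewriting is a walk in a
finite graph of cores, each edge of which adds a fixed vector. By Parikh's
theorem, the vectors of the descendants with a given core form an effectively
semilinear set. One can decide whether two such sets meet.
\end{proof}

\subsection{Normal forms}

Let $\Lambda$ be the regular language of words
\[
t^k\,\ell\,\beta\,\eta\,\alpha\,r,
\]
where $k\ge0$, $\beta$ is a word in $b_0,b_1$, $\eta$ is a head, and $\alpha$
is a word in $a_0,a_1$. It is stable under the rules and under their inverses.
The \emph{weight} of a word is its number of letters $a$ and $b$; it defines a
morphism $H\to\NN$. Let $c_n$ be the number of elements of $H$ of weight $n$
represented by words of $\Lambda$.

\begin{lemma}\label{lem:count}
We have $c_n=2^{\,n+1-2^v}$, where $2^v$ is the largest power of $2$ dividing
$n+1$.
\end{lemma}

\begin{proof}
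For $k\ge0$ and $x=(x_0,\dots,x_n)\in\FF_2^{n+1}$, write $\langle k,x\rangle$
for the word $t^k\ell\,p_{x_0}a_{x_1}\cdots a_{x_n}r$. Each word of $\Lambda$
contains exactly one redex, and rewrites to a word of this form. Let
$\phi(x)=y$, where $y_i=x_i+x_{i-1}$ with indices modulo $n+1$. Since
$y_1+\dots+y_n=y_0$, one round trip of the head gives
\[
\langle k,x\rangle\to^*t^k\ell\,b_{y_1}\cdots b_{y_n}q_0r
\to^*t^k\ell\,q_{y_0}a_{y_1}\cdots a_{y_n}r\to\langle k+1,\phi(x)\rangle .
\]
Hence $\langle k,x\rangle$ and $\langle k',x'\rangle$ are equal in $H$ if and
only if $\phi^{j-k}(x)=\phi^{j-k'}(x')$ for large $j$. So $c_n$ is the
cardinality of the colimit of the iterates of $\phi$, that is, of its eventual
image. Now $\phi$ is multiplication by $1+s$ on $\FF_2[s]/(s^{n+1}-1)$, and
$1$ is a root of $s^{n+1}-1$ of multiplicity $2^v$. The eventual image
therefore has dimension $n+1-2^v$.
\end{proof}

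\begin{theorem}\label{thm:counter}
The monoid $H$ has a decidable word problem and a finite
$(\infty,1)$-resolution of dimension $2$. It satisfies the conditions of
Theorem~\ref{thm:fin} for $m=\infty$. It has no finite convergent
presentation, on any set of generators.
\end{theorem}

\begin{proof}
Only the last assertion remains to be proved. Suppose that $H$ has a finite
convergent presentation on an alphabet $\Sigma$. Its irreducible words form a
regular language mapping bijectively onto $H$. Express each letter of $\Sigma$
as a word in our generators, and keep the irreducible words whose image lies
in $\Lambda$. Since $\Lambda$ is a union of congruence classes, we obtain a
regular language with exactly $c_n$ words of weight $n$.

Take a deterministic automaton for this language in which every state lies on
an accepting path. As the $c_n$ are finite, it has no cycle of weight zero.
Its transfer matrix then shows that $\sum c_nz^n$ is a rational function. By
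the Skolem--Mahler--Lech theorem~\cite{Lech}, the set of $n$ with $c_n=1$ is
the union of a finite set and of finitely many arithmetic progressions. But by
Lemma~\ref{lem:count}, this set consists of the integers $2^v-1$. It is
infinite and contains no infinite arithmetic progression, a contradiction.
\end{proof}

\end{document}
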